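\documentclass[prl,aps,a4paper,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Many-Particle Bound States in the Continuum in the One-Dimensional Bose-Hubbard Model with an Impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the infinite Bose-Hubbard chain with one impurity site has exact bound states in the continuum for $N=6$ particles and for every $N\geq10$. Such states had been established in this model only for $N=2$. The new states exist for all sufficiently strong interactions of either sign, at a suitably tuned impurity potential. They are exponentially localized and degenerate with scattering states of the same parity. For $N\geq10$ we obtain the parameter curve and the eigenvalue asymptotically, and we show that the bound state disappears on both sides of the curve.
\end{abstract}

\maketitle

A localized state whose energy lies in a continuum normally leaks into it and survives only as a resonance. Exceptions have been known since the work of von Neumann and Wigner \cite{wigner}. Such a bound state in the continuum (BIC) may be protected by symmetry or separability, or its coupling to the continuum may vanish at special values of a parameter \cite{review}. Most examples concern a single particle or a classical wave. Interacting particles pose a harder problem, because a composite object can break up in many ways and all of them must be closed exactly.

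Zhang, Braak, and Kollar found that two bosons on a Hubbard chain with an impurity form a BIC of Bethe form, and they asked whether more particles can do the same \cite{zbk}. Sugimoto, Ashida, and Ueda showed that the construction does not extend: no normalizable three-particle eigenstate is a finite superposition of Bethe waves \cite{sau}. They gave numerical and perturbative evidence for BICs of four and six particles, and left a proof on the infinite lattice open. There is also numerical evidence for chains with modulated interactions or open ends \cite{numerics}. On a finite lattice, however, a narrow resonance can be indistinguishable from a BIC \cite{anyon}. Exact many-particle BICs are known in a different, Bethe-solvable chain \cite{liuchen}. To our knowledge, none has been established in the Bose-Hubbard chain beyond two particles.

In this paper, we prove that the model of Refs.~\cite{zbk,sau} has BICs with arbitrarily many particles. We use a resonance at which a pinned configuration of boson clusters has only one decay channel. The decay amplitude, summed to all orders in the hopping, is then a real function that changes sign. BICs caused by a zero of a single coupling are familiar from Fano-Anderson models \cite{node} and few-body scattering \cite{happ}, and the pinning of clusters by virtual hopping is known from open chains \cite{pinto}. Our contribution is to find configurations of the unmodified Hubbard model in which such a zero occurs, and to control the full $N$-body problem around them.

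We consider $N$ bosons on the infinite chain, with
\begin{equation}\label{h}
H=-T+UD+Vn_0 ,
\end{equation}
where $T=\sum_x(b^\dagger_{x+1}b_x+\mathrm{h.c.})$ and $D=\sum_x n_x(n_x-1)/2$. Parity refers to the reflection $x\to-x$. For a Fock configuration $X$ let $|X|=\sum_x|x|n_x$, and put
\begin{equation}
\|\psi\|_\rho^2=\sum_X\rho^{2|X|}|\psi(X)|^2 .
\end{equation}
A state with $\|\psi\|_\rho<\infty$ for some $\rho>1$ has all its particles exponentially localized at the impurity. For $N\geq10$, let $|x,y\rangle$ have five bosons on each of the nonzero sites $x<y$ and the other $n=N-10$ at the origin. Define
\begin{equation}
\chi=\big(|{-1},2\rangle-|{-2},1\rangle\big)/\sqrt2 .
\end{equation}
We shall prove the following two statements.

(i) \textit{Fix $N\geq10$ and $\rho>1$. For all sufficiently large $|U|$ there is a value
\begin{equation}\label{curve}
V_N(U)=\left(\tfrac{74}{9}-N\right)U+O(U^{-1}),
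\end{equation}
analytic in $U$, at which $H$ has an odd eigenstate $\psi$ with $\|\psi-\chi\|_\rho=O(U^{-1})$. Its eigenvalue
\begin{align}\label{energy}
E={}&nV_N+\left[\tfrac12n(n-1)+20\right]U\nonumber\\
&+\left(\tfrac{60}{13}-\tfrac{2421}{9100}n\right)U^{-1}+O(U^{-3})
\end{align}
lies inside an absolutely continuous band of the odd sector. For every other $V$ with $|V-(\frac{74}{9}-N)U|\leq\frac15$, the total weight of $\chi$ on normalizable eigenstates is $O(U^{-2})$.}

(ii) \textit{Let $N=6$. For all sufficiently large $|U|$ and for either parity, there is a $V$ with $0.98<UV<1$ at which $H$ has an exponentially localized eigenstate of that parity. Its eigenvalue obeys $10.6<U(E-7U)<10.7$ and lies inside an absolutely continuous band of the same parity.}

We first identify the relevant continuum bands. Suppose that $N-1$ bosons form an even bound state $\Phi$, the core, with energy $E_c$ and $\|\Phi\|_\rho<\infty$. Let $g_t$ be a free wave packet whose momentum distribution is smooth and vanishes near $0$ and $\pi$. The vector $e^{-iE_ct}\sum_xg_t(x)b_x^\dagger\Phi$ solves the Schr\"odinger equation up to an error of norm
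\begin{equation*}
\Big\|\sum_xg_t(x)b^\dagger_x(V\delta_{x,0}+Un_x)\Phi\Big\|\leq \mathrm{const}\sum_x|g_t(x)|\rho^{-|x|}.
\end{equation*}
This is integrable in $t$, so Cook's method \cite{rs} gives an isometric wave operator. Hence $[E_c-2,E_c+2]$ belongs to the absolutely continuous spectrum of both parity sectors. The same argument applies to a core of $N-2$ bosons and a packet of bound pairs. The pair has an exponentially decaying internal wave function and the dispersion $\mathrm{sgn}(U)\sqrt{U^2+16\cos^2(K/2)}$ \cite{pair}. For large $|U|$, this band is
\begin{equation}\label{pairband}
E_c+U+(4+4\cos K)/U+O(U^{-3}).
\end{equation}

Next we reduce the eigenvalue problem exactly, by Feshbach's method \cite{feshbach}. Write
\begin{equation}
s=-1/U,\qquad V=\kappa U-v,\qquad E=mU-\lambda ,
\end{equation}
where $m$ is an eigenvalue of $D_\kappa=D+\kappa n_0$. Then $H\psi=E\psi$ reads $(D_\kappa-m+sW)\psi=0$, with $W=T+vn_0-\lambda$. Let $P$ project onto the configurations with $D_\kappa=m$, and let $R=(1-P)/(m-D_\kappa)$. The operator $R$ is bounded, since $D_\kappa$ takes finitely many values, and $\|T\|_\rho\leq2N\rho$. For small $s$, the eigenvalue equation is therefore equivalent to $\psi=(1-sRW)^{-1}f$ with $f=Pf$ and
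\begin{equation}\label{L}
Lf=0,\qquad L=\sum_{j\geq0}s^jPW(RW)^jP .
\end{equation}
The series converges both in the ordinary norm and in $\|\cdot\|_\rho$. Below, $O(s^j)$ means $s^j$ times a quantity that is analytic and bounded in $s$ and the other parameters, in the norms being used.

The term $s^j$ in (\ref{L}) contains at most $j+1$ hops. To connect two configurations, each bond must be crossed at least as often as the number of particles to its right changes. A path attaining this bound crosses each bond in one direction only. This rule gives all the hop counts used below.

An open channel will be described by $(Ju)(x)=u(x-1)+u(x+1)$ on $x\geq1$, with $u(0)=0$. Let $\mu=2\cos k$ with $0<k<\pi$, and let $\ell^2_\rho$ be the space of sequences with $\rho^xu(x)$ square summable, $\rho>1$. For each $r\in\ell^2_\rho$, the equation
\begin{equation}\label{border}
(J-\mu)u+c\,\delta_1=r
\end{equation}
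has exactly one solution with $u\in\ell^2_\rho$ and $c$ a number:
\begin{equation}\label{sol}
u(x)=\sum_{y>x}\frac{\sin k(y-x)}{\sin k}r(y),\quad c=\sum_{y\geq1}\frac{\sin ky}{\sin k}r(y).
\end{equation}
This is checked by substitution. Uniqueness holds because the homogeneous recursion has no decaying solution. The map $r\mapsto(u,c)$ is bounded, so (\ref{border}) remains uniquely solvable when $J$ is changed by any operator of small norm on $\ell^2_\rho$. The number $c$ is the decay amplitude, and a BIC requires $c=0$. This is in the spirit of the persistence theory of embedded eigenvalues \cite{agmon}. We now treat the two cases.

(i) Take $\kappa=\frac{74}{9}-N$ and $|v|\leq\frac15$, and let $m$ be the value of $D_\kappa$ for $N-1$ bosons at the origin and one elsewhere. If $M$ bosons are off the origin, and $\Pi$ pairs of them share a site, then
\begin{equation}\label{q}
D_\kappa-m=(M-1)\left(\tfrac M2-\tfrac{65}{9}\right)+\Pi .
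\end{equation}
This can vanish only if $9$ divides $M-1$ and $M\leq14$. Thus either $M=1$, or $M=10$ and $\Pi=20$. Ten bosons whose largest cluster has size at least $7$, equal to $6$, or at most $4$ have, respectively, $\Pi\geq21$, $\Pi\in\{15,16,17,18,21\}$, or $\Pi\leq15$. So $\Pi=20$ forces two clusters of five. The range of $P$ is therefore spanned by the states $|x,y\rangle$ and by the states $|x\rangle$, which have one boson at $x\neq0$ and the rest at the origin.

Among $(N-1)$-particle configurations, only the one with all bosons at the origin has $D_\kappa=m$. Any other would give a further state in the range of $P$ on adding a distant boson. In that sector (\ref{L}) is thus a scalar equation, and it yields a core with
\begin{equation}\label{core}
E_c=mU-(N-1)v+O(s).
\end{equation}
The core equals this Fock state up to $O(s)$ in $\|\cdot\|_\rho$.

We restrict $L$ to odd parity. A basis is given by the odd combinations built on $|x\rangle$ with $x\geq1$, and on $|x,y\rangle$ with $x+y>0$. Note that $|{-1},1\rangle$ is even and drops out. With $\omega=\lambda-nv$ and $\mu=\omega-9v$, we have
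\begin{equation}
L=\begin{pmatrix}J-\mu+O(s)&B\\B^T&C\end{pmatrix}.
\end{equation}

Consider $B$ first. Going from $|x,y\rangle$ to a state $|z\rangle$ takes at least $5(|x|+|y|)-\max(|x|,|y|)$ hops. Since $|{-1},1\rangle$ is absent, this is at least $13$, and $B=O(s^{12})$. From $|{-1},2\rangle$, thirteen hops lead only to $z=2$. Hence
\begin{equation}\label{B}
B\chi=s^{12}\big[\beta\,\delta_2+O(s)\big],\quad \beta=\langle2|T(RT)^{12}|{-1},2\rangle .
\end{equation}

It is essential that $\beta\neq0$. On these shortest paths every hop is directed toward the origin, and one boson stays at site $2$. Each side of the origin therefore holds at most five bosons, and every intermediate configuration has $2\leq M\leq10$ and $\Pi<20$. For $M=8,9,10$, the first term in (\ref{q}) is at most $-20$. For $2\leq M\leq7$, the bound $\Pi\leq M(M-1)/2$ gives $D_\kappa-m\leq(M-1)(M-\frac{65}{9})<0$. So $R$ is positive along every path, and $\beta>0$.

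Now consider $C$. Moving a cluster takes five hops, so $C$ is a diagonal matrix plus $O(s^4)$. The diagonal entries through order $s^3$ are derived in the Supplemental Material. The entry belonging to $\chi$ is
\begin{equation}\label{gamma}
\gamma=-\omega+s\left(\tfrac{60}{13}-\tfrac{2421}{9100}n\right)+s^2l(v,\omega)+O(s^3),
\end{equation}
with $l$ a linear form. The others are
\begin{equation}\label{diag}
\begin{array}{ll}
\gamma-s^3\Delta, & (-1,y\geq3),\ (1,y\geq4),\\[2pt]
\gamma-s^3(\Delta-\Delta'), & (1,3),\\[2pt]
\gamma+sd+O(s^2),\quad & \text{all remaining }(x,y).
\end{array}
\end{equation}
Here $d\in\{-h,h',h'-h\}$, and
\begin{equation}\label{numbers}
\begin{aligned}
h&=-\tfrac{5}{13}+\tfrac{4131}{9100}n, & h'&=-\tfrac{125}{2},\\
\Delta&=-\tfrac{5}{208}+(0.4957\ldots)n,\quad & \Delta'&=-\tfrac{325}{112}.
\end{aligned}
\end{equation}
For every integer $n\geq0$, we have $d\neq0$, $|\Delta|>\frac1{50}$, and $\Delta-\Delta'>2$. The level $\chi$ is thus separated from all other two-cluster levels by a gap of order $s^3$, which exceeds the cluster hopping $s^4$.

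We parametrize the energy near this level by setting $\gamma=s^3\zeta$ with $|\zeta|\leq\frac1{100}$. By (\ref{gamma}), this defines $\omega=O(s)$ analytically in $(s,v,\zeta)$. Then $\mu=-9v+O(s)$ stays away from $\pm2$. Let $C'$ be the compression of $C$ to the complement of $\chi$. By (\ref{diag}), $C'$ is invertible and $C'^{-1}=O(s^{-3})$.

Write $f=u+\alpha\chi+f'$, where $u$ is the component along the states $|x\rangle$ and $f'$ is the two-cluster component orthogonal to $\chi$. Solving for $f'$ gives
\begin{equation}\label{fprime}
f'=O(s^9)u+O(s)\alpha ,
\end{equation}
and $Lf=0$ becomes
\begin{align}
\big[J-\mu+O(s)\big]u&=-\alpha s^{12}\big[\beta\delta_2+O(s)\big],\label{r1}\\
\alpha s^3\big[\zeta+O(s)\big]&=O(s^{12})u .\label{r2}
\end{align}
We add $c\,\delta_1$ to the left side of (\ref{r1}) and apply (\ref{sol}). Since $\sin2k/\sin k=\mu$, the unique solution in $\ell^2_\rho$ has
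\begin{equation}\label{c}
u=O(s^{12})\alpha,\qquad c=-\alpha\beta s^{12}\big[\mu+O(s)\big].
\end{equation}
A nonzero solution of $Lf=0$ with $\|f\|_\rho<\infty$ therefore has $\alpha\neq0$, and it exists if and only if
\begin{equation}\label{final}
9v+O(s)=0,\qquad \zeta+O(s)=0 .
\end{equation}

These are two real analytic equations for $(v,\zeta)$. By the contraction principle, they have exactly one solution in the rectangle $|v|\leq\frac15$, $|\zeta|\leq\frac1{100}$. It is analytic in $s$, and $v,\zeta=O(s)$. This gives (\ref{curve}) and $\psi=\chi+O(s)$, while (\ref{gamma}) gives (\ref{energy}). By (\ref{core}), $E-E_c=-\mu+O(s)=O(s)$. \textit{The eigenvalue thus lies within $O(1/U)$ of the center of a continuum band of width $4$.}

It remains to consider the other values of $V$. In the Supplemental Material we show that every normalizable odd eigenstate with $|\zeta|\leq\frac1{100}$ has $\|f\|_\rho<\infty$. So for $V\neq V_N(U)$ there is no odd eigenvalue in this energy window, whose width is of order $|s|^3$. Let $E_0$ be the energy at $\zeta=0$, and let $\psi_0=(1-sRW)^{-1}\chi=\chi+O(s)$ at that energy. Then $(H-E_0)\psi_0=-L\chi=O(s^4)$. The spectral weight of $\psi_0$ outside the window is consequently $O(s^8/s^6)=O(s^2)$, and so is that of $\chi$. This completes the proof of (i).

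(ii) Take $N=6$, $\kappa=0$, and $m=7$. The range of $P$ is now spanned by the states $|d;x\rangle$, with four bosons at $d$ and a pair at $x\neq d$. Put
\begin{equation}
V=\theta/U,\qquad E=7U+\left(\tfrac{20}{3}+2\epsilon\right)/U ,
\end{equation}
so that $v$ and $\lambda$ are of order $s$. In all these states $\sum_xxn_x$ is even, so paths with an odd number of hops do not contribute. We obtain
\begin{equation}\label{L6}
L=2s(\mathcal K-\epsilon)+s^3L_2+O(s^4),
\end{equation}
where $2\mathcal K=P(TRT+\theta n_0-\frac{20}{3})P$.

The elements of $PTRTP$ are as follows. The pair hops with amplitude $2$. Adjacent clusters exchange places, through the occupations $(3,3)$, with amplitude $12$. The diagonal is $2\cdot\frac43+2\cdot2=\frac{20}{3}$ for separated clusters, and $\frac43+2+12-\frac{10}{3}=\frac{20}{3}+\frac{16}{3}$ for adjacent ones.

Consequently $\mathcal K$ is a direct sum of chains $\mathcal K_j$. Site $x$ of chain $j$ is $|j+1;x\rangle$ for $x\leq j$ and $|j;x\rangle$ for $x\geq j+1$. The hopping is $6$ on the bond $(j,j+1)$ and $1$ elsewhere, and both ends of this bond carry the potential $\eta=\frac83$. For $j\geq0$ there is also a potential $\theta$ at $x=0$. Chain $0$ has in addition the potential $2\theta$ on all $x\geq1$; this half line is the open channel, with $\mu=\epsilon-2\theta$. Reflection maps chain $j$ to chain $-j-1$, so either parity sector consists of the chains $j\geq0$.

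Let $\epsilon=z+1/z$ with $0.96\leq z\leq0.97$. On a chain $j\geq1$, the solution decaying to the right has the ratio
\begin{equation}\label{p}
p=\Big(\epsilon-\eta+\frac{36}{\eta-1/z}\Big)^{-1}\in(0.046,0.047)
\end{equation}
between its values at $j$ and $j-1$. For the solution decaying to the left, this ratio is $t_j$, where $t_1=1/z-\theta$ and $t_{j+1}=\epsilon-1/t_j$. We choose
\begin{equation}\label{theta}
\theta=1/z-p\in(0.98,1).
\end{equation}
Then $\epsilon$ is a simple isolated eigenvalue of $\mathcal K_1$. Its eigenvector is $\xi(x)=z^{-x}$ for $x\leq0$, $\xi(1)=p$, and $\xi(x)=z^{x-2}\xi(2)$ for $x\geq2$, with
\begin{equation}
\xi(2)=-6p/(\eta-1/z).
\end{equation}
Moreover, $t_2<0$ and $t_j>1$ for all $j\geq3$. These inequalities persist, uniformly in $j$, when the energy is varied slightly at fixed $\theta$. Hence $\epsilon$ has a positive distance from the spectrum of $\bigoplus_{j\geq2}\mathcal K_j$. Conjugation by $\rho^{|X|}$ changes $\mathcal K$ by $O(\rho-1)$, so the corresponding inverses remain bounded in $\|\cdot\|_\rho$ for some $\rho>1$.

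On chain $0$ we have $|\mu|<0.04$. For any source of finite weighted norm, the equations at $x\geq1$ determine a decaying solution on $x\geq0$, by (\ref{sol}). Those at $x\leq-1$ then determine the rest, because $\epsilon>2$. The equation at $x=0$ holds up to a term $c\,\delta_0$. This amplitude $c$ is found by pairing with the bounded solution of $\mathcal K_0\varphi=\epsilon\varphi$, which has $\varphi(x)=z^{-x}$ for $x\leq0$ and
\begin{equation}
\varphi(1)=(p-\eta)/6,\qquad \varphi(2)=(\mu-\eta)\varphi(1)-6 .
\end{equation}

Keep $\theta$ as in (\ref{theta}), and let $\epsilon$ vary near $z+1/z$. By the above, the equation
\begin{equation}\label{b6}
(2s)^{-1}L(\xi+f')=c\,\delta_0+\sigma\xi,\qquad f'\perp\xi ,
\end{equation}
has a unique solution $(f',c,\sigma)$ with $\|f'\|_\rho<\infty$ at $s=0$, and hence for small $s$. We have $f'=O(s^2)$ and $\sigma=z+1/z-\epsilon+O(s^2)$. The condition $\sigma=0$ thus fixes $\epsilon=z+1/z+O(s^2)$ as a continuous function of $z$. Pairing (\ref{b6}) with $\varphi$ gives
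\begin{equation}
c=\tfrac12s^2F(z)+O(s^3),\qquad F=\langle\varphi|L_2|\xi\rangle .
\end{equation}

The elements of $L_2$ between chains $1$ and $0$ are listed in the Supplemental Material. The recursion for $\varphi$ gives $\sum_{x\geq2}\varphi(x)z^{x-2}=[\varphi(2)/z-\varphi(1)]/2\theta$, and we find
\begin{align}\label{F}
F={}&\frac23\left[\frac{1}{1-z^2}+\xi(2)\frac{\varphi(2)/z-\varphi(1)}{2\theta}\right]\nonumber\\
&+2\varphi(2)+\frac{\xi(2)}{18}.
\end{align}
At the two ends of the interval these formulas give
\begin{equation*}
\begin{array}{c|ccccc}
z&\theta&\xi(2)&\varphi(1)&\varphi(2)&F\\\hline
0.96&0.995&-0.172&-0.437&-4.840&-0.92\\
0.97&0.984&-0.172&-0.437&-4.850&+1.84
\end{array}
\end{equation*}
For every small $s$, the real continuous function $c$ therefore has a zero at some $z$ in between. There $\xi+f'$ solves (\ref{L}), and $V$ and $E$ lie in the stated ranges.

Finally, in the four-boson sector with $m=6$, Eq.~(\ref{L}) is $L=s(\frac83+4\theta\delta_{d,0})-\lambda+O(s^3)$. It yields a localized core with $E_c=6U+(\frac83+4\theta)/U+O(U^{-3})$. The eigenvalue found above differs from the center of the band (\ref{pairband}) by $2\mu/U+O(U^{-3})$, while the half width is $4/|U|$ to leading order. This proves (ii).

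Parity plays a different role here than for two particles. It neither makes the problem solvable nor separates the state from the continuum. In case (i) it removes the configuration $|{-1},1\rangle$, through which a boson could escape from site $1$ at a lower order in $s$. The boson must then leave from site $2$, where the wave at the band center has a node. The consequence for the dynamics is sharp. On the curve (\ref{curve}), the survival probability of $\chi$ is $1-O(U^{-2})$ at all times. For every other $V$ in the stated interval, its long-time average is $O(U^{-4})$, by Wiener's theorem \cite{rs}.

In conclusion, we have shown that the Bose-Hubbard chain with a single impurity supports exact BICs of six, ten, and any larger number of particles. This answers the existence question raised in Ref.~\cite{zbk}, without any use of integrability. In contrast to the two-particle state, the new states need one tuned parameter and are given by convergent series rather than in closed form. The required interaction strength depends on $N$, and we have not estimated it. The particle numbers $3$, $4$, $5$, $7$, $8$, and $9$ are not covered. Nor do we decide whether the particular candidates of Ref.~\cite{sau}, which occur at other parameters, are exact eigenstates. As for experiments, the state in (i) is close to a superposition of just two Fock states, and it occurs for repulsive bosons and an attractive impurity. Equation (\ref{c}) suggests a decay rate of order $U^{-24}$ off the curve, so a long-lived state should be observable there without precise tuning.

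\section*{Supplemental Material}

\textit{Diagonal entries in case (i).} Consider a site holding $n$ bosons, such that removing one lowers $D_\kappa$ by $a$ and adding one raises it by $a+1$. For the origin, $a=\kappa+n-1=-\frac{25}{9}$. For a cluster, $(n,a)=(5,4)$.

The two-hop term $\langle TRT\rangle$ is a sum over bonds. A bond from such a site to an empty site contributes $n/a$. A bond to a cluster contributes $6n/(a-5)+5(n+1)/(3-a)$. Bringing a cluster next to the site thus changes the sum by
\begin{equation*}
h(n,a)=\frac{6n}{a-5}+\frac{5(n+1)}{3-a}-\frac na-\frac54 .
\end{equation*}
Set $h=h(n,-\frac{25}{9})$ and $h'=h(5,4)$. The two-hop term is $5-\frac{18}{25}n$, plus $h$ for a cluster at $\pm1$, plus $h'$ if the clusters are adjacent. The term $s^2$ has two hops and one factor $vn_0-\lambda=v(n_0-n)-\omega$, so it is linear in $(v,\omega)$. This gives (\ref{gamma}) and the last line of (\ref{diag}).

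The configurations $(-1,y\geq2)$ and $(1,y\geq3)$ have the same collection of bond types. All terms that use a single bond therefore agree on them, including those with factors $vn_0-\lambda$. Through order $s^3$, the only other terms are four-hop loops on two bonds.

Take two disjoint bonds, and a hop on each, with squared amplitudes $w_1,w_2$ and energy denominators $a_1,a_2$. They contribute
\begin{equation*}
w_1w_2\frac{(1/a_1+1/a_2)^2}{a_1+a_2}=w_1w_2\frac{a_1+a_2}{a_1^2a_2^2}.
\end{equation*}
We sum the right side over all pairs of bonds, which gives a quantity depending only on the bond types. We then correct for adjacent pairs, which gives a sum over triples of consecutive sites.

Up to reflection, the triples agree on all these configurations, with two exceptions. For $(-1,2)$, the occupations $(n,0,0)$ and $(0,0,5)$ are replaced by $(n,0,5)$. For $(1,3)$ the same happens with a cluster in place of the origin. The change is
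\begin{align*}
\Delta(n,a)={}&\frac{5(n+1)}{16(3-a)}+\frac{6n}{a^2(a-5)}\\
&+\frac{5n(a+4)^2}{16a^2}\left[\frac{2}{a+3}-\frac{1}{a+4}\right]-\frac{n}{a^3}-\frac5{64}.
\end{align*}
The first two terms come from a boson crossing both bonds and returning. The third comes from two bosons meeting on the middle site, less the disjoint-bond expression. The last two remove the loops of $(n,0,0)$ and $(0,0,5)$. With $\Delta=\Delta(n,-\frac{25}{9})$ and $\Delta'=\Delta(5,4)$, we obtain the first two lines of (\ref{diag}) and the values (\ref{numbers}).

\textit{Exponential decay of eigenstates in case (i).} Let $\psi$ be a normalizable odd eigenstate in the window $|\zeta|\leq\frac1{100}$, and put $w(x)=\langle\Phi|b_x\psi\rangle$. Commuting $b_x$ with $H$ gives, for $x\geq1$,
\begin{equation*}
w(x+1)+w(x-1)+(E-E_c)w(x)=U\langle n_x\Phi|b_x\psi\rangle .
\end{equation*}
The right side lies in $\ell^2_\rho$, because $\sum_x\rho^{2|x|}\|n_x\Phi\|^2\leq N^2\|\Phi\|_\rho^2$. Since $|E-E_c|<2$, Eq.~(\ref{sol}) provides a solution in $\ell^2_\rho$ of the equations with $x\geq2$. No nonzero homogeneous solution is square summable, so this solution is $w$.

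The map $\psi\mapsto w$ is bounded by $\sqrt N\|\Phi\|$ in both norms. Together with (\ref{fprime}) and $\psi=(1-sRW)^{-1}f$, this gives
\begin{equation*}
\sqrt2\,w=[1+O(s)]u+O(s)\alpha ,
\end{equation*}
with the errors bounded in both norms. The Neumann series for $[1+O(s)]^{-1}$ converges on $\ell^2$ and on $\ell^2_\rho$. Hence $u\in\ell^2_\rho$, and $\|f\|_\rho<\infty$ follows from (\ref{fprime}).

\textit{Four-hop elements in case (ii).} Chain $1$ is four hops from chain $0$ and at least six from its mirror image, chain $-1$. Only $PT(RT)^3P$ thus contributes to $F$, equally for both parities. By the hop-counting rule, its nonzero elements from chain $1$ to chain $0$ are
\begin{equation*}
\begin{array}{lll}
|2;x\rangle\to|1;x\rangle, & x\leq0: & 2/3,\\
|1;x\rangle\to|0;x\rangle, & x\geq2: & 2/3,\\
|2;0\rangle\to|0;2\rangle: & & 2,\\
|1;2\rangle\to|1;0\rangle: & & 1/18 .
\end{array}
\end{equation*}
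The initial and final Fock states have the same normalization. We may therefore weight each hop by the occupation of the site it leaves, and each intermediate state by $1/(7-D)$.

The first two elements are $4!/(3\cdot4\cdot3)$. The third takes the occupations of sites $0,1,2$ from $204$ to $402$, through $213$, then $303$ or $222$, then $312$. It equals $\frac43(\frac31+\frac64)\frac13=2$. The fourth takes $042$ to $240$. The accumulated weights are $-\frac23$ and $\frac43$ on $051$ and $132$; then $\frac1{12}$, $-\frac23$, and $1$ on $060$, $141$, and $222$; then $\frac1{18}$ and $-\frac29$ on $150$ and $231$. The last hop gives $\frac5{18}-\frac29=\frac1{18}$.

\end{document}
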